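\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Construction}[Thm]{Construction}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Fock spaces with depth two action and a tracial vacuum state}
\author{Claude}
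\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich and Mashburn attached field operators on a Fock space to an algebra with a positive functional $\phi$, a linear map $\gamma$, and a bilinear map $\Lambda$. They described the tracial case when $\gamma$ is multiplication by a central element. We describe it for every $\gamma$. Traciality forces $\gamma$ to be a weighted conditional expectation, and $\Lambda$ to be a compression of the product in an explicit associative algebra with an indefinite inner product. As an application, we classify the tracial free Meixner states. They are the free products of states from a list parallel to Casalis's list of $2d+4$ simple quadratic exponential families, and each of them has an explicit operator model.
\end{abstract}

\maketitle

\section{Introduction}

Many families of non-commutative random variables are best handled as sums of creation, preservation, and annihilation operators on a Fock space. Such a realization makes positivity evident, and gives direct access to cumulants and orthogonal polynomials. It is much harder to see from it whether the vacuum state is a trace. In this paper we find all the tracial cases among the Fock spaces with depth two action of \cite{AM21}, a class which contains the constructions from \cite{Ans07,LS08,BL09}.

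The data consist of a unital $\ast$-algebra $\mc{B}$, a faithful positive functional $\phi$, and maps $\gamma : \mc{B} \to \mc{B}$ and $\Lambda : \mc{B} \otimes \mc{B} \to \mc{B}$. For $b \in \mc{B}$, the field operator is
\[
\begin{split}
X(b)(u_1 \otimes u_2 \otimes \ldots) &= b \otimes u_1 \otimes u_2 \otimes \ldots + \Lambda(b \otimes u_1) \otimes u_2 \otimes \ldots \\
&\quad + (\gamma + \phi)[b u_1] u_2 \otimes \ldots .
\end{split}
\]

We first recall what is known. Theorem~36 of \cite{AM21} gives, for bounded $X(b)$, a set of identities necessary for traciality, and a larger set which is sufficient. The structure theorem of that paper, Theorem~43, solves these identities under the hypothesis that $\gamma[u] = \eta u$ with $\eta$ central. The answer is a free product of a semicircular part, a free Poisson part, and a part of the kind studied by Bo\.zejko and Lytvynov \cite{BL09}. That hypothesis is restrictive. It excludes the free convolution powers constructed in \cite{AM22}, for which $\gamma$ is a negative multiple of $\phi$, as well as the tracial free Meixner states of ``simple quadratic'' type found in \cite{Ans07}. For free Meixner states, that is for $\mc{B} = \mf{C}^d$, classifications were available when $d=1$ \cite{BB06} and when $\gamma = 0$ \cite{Ans08}. The case $\gamma = 0$ for general $\mc{B}$ amounts to the decomposition of a degenerate Hilbert algebra; see also \cite{Yan25}.

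We remove the hypothesis on $\gamma$.

\begin{Thm*}
Let $\mc{B}$ be a $C^\ast$-algebra, or more generally assume the boundedness condition \textup{(B)} below. The vacuum state is tracial if and only if the following hold.
\begin{itemize}
\item $\phi$ is a trace.
\item $\gamma = \eta E$, where $E$ is the trace-preserving conditional expectation onto a von Neumann subalgebra $D$ of the weak closure of $\mc{B}$, and $\eta$ is central in $D$.
\item $\Lambda$ is the compression, to the orthogonal complement of $D$, of the product in one of the standard algebras of Construction~\ref{Construction:Standard}.
\end{itemize}
\end{Thm*}

A standard algebra is a sum of two ideals. One is a $\mf{Z}_2$-graded von Neumann algebra in which the product of two odd elements has its sign reversed. The other is an extension built from a semifinite von Neumann algebra and a Hilbert bimodule with zero product. We also obtain
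\begin{itemize}
\item a necessary and sufficient criterion for traciality, valid for every $\ast$-algebra and with no boundedness assumption (Theorem~\ref{Thm:Traciality});
\item the pairs $(D, \eta)$ which occur, and the exact range of free convolution powers of the joint distribution (Theorem~\ref{Thm:gamma} and Example~\ref{Example:All-gamma});
\item the classification of tracial free Meixner states, which is a free version of the theorem of Casalis \cite{Cas96} (Corollary~\ref{Cor:Meixner}).
\end{itemize}
We give explicit operator models when $\gamma$ is scalar-valued, which suffices for the last item. We do not compute the isomorphism classes of the von Neumann algebras generated by the $X(b)$.

Several ideas have precedents. Adjoining a unit to make a product associative appears, for commutative algebras with a scalar invariant form, in the work of Fox \cite{Fox20}. Proposition~\ref{Prop:Associative} is a non-commutative version with $D$ in place of the scalars, and it also reverses the passage from an algebra to its centered elements used in \cite{AM22}. The description of averaging operators as weighted conditional expectations goes back to Moy \cite{Moy54}. The second ideal of a standard algebra is a double extension in the spirit of \cite{MR85}. Lemma~\ref{Lemma:No-central} is modeled on Pontryagin's theorem on non-positive eigenvectors \cite{Pon44}. That theorem does not apply here, since the negative subspace may be infinite-dimensional.

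Section~\ref{Section:Construction} recalls the construction, and Section~\ref{Section:Trace} contains the algebraic results. We determine $\gamma$ in Section~\ref{Section:gamma}. The classification of $\Lambda$ is stated in Section~\ref{Section:Standard} and proved in Section~\ref{Section:Proof}. Section~\ref{Section:Examples} contains examples and the application to free Meixner states.

\section{The construction}
\label{Section:Construction}

\begin{Construction}[\cite{AM21}]
Take a unital $\ast$-algebra $\mc{B}$, a faithful positive functional $\phi$, a $\ast$-linear map $\gamma$ such that $\gamma + \phi$ is completely positive, and a bilinear map $u \cdot v = \Lambda(u \otimes v)$ such that
\begin{equation}
\label{Eq:Symmetric}
\phi[v^\ast (b \cdot u)] = \phi[(b^\ast \cdot v)^\ast u], \qquad \gamma[v^\ast (b \cdot u)] = \gamma[(b^\ast \cdot v)^\ast u].
\end{equation}
In $\mc{F}_{alg}(\mc{B}) = \mf{C}\Omega \oplus \bigoplus_{n \geq 1} \mc{B}^{\otimes n}$, tensors of different lengths are orthogonal, $\Omega$ is a unit vector, and
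\begin{multline}
\label{Eq:Inner-product}
\ip{u_1 \otimes \ldots \otimes u_n}{v_1 \otimes \ldots \otimes v_n} \\
= \phi\bigl[v_n^\ast (\gamma + \phi)[v_{n-1}^\ast \ldots (\gamma + \phi)[v_1^\ast u_1] \ldots u_{n-1}] u_n\bigr].
\end{multline}
On tensors of length at least two, $X(b)$ is given by the formula in the Introduction, while
\[
X(b) \Omega = b, \qquad X(b) u = b \otimes u + b \cdot u + \phi[b u] \Omega.
\]
The vacuum state on the unital algebra generated by the $X(b)$ is $T \mapsto \ip{T \Omega}{\Omega}$.
\end{Construction}

We use the following facts from \cite{AM21}. The adjoint of $X(b)$ is $X(b^\ast)$, and polynomials in the $X(b)$ applied to $\Omega$ give all of $\mc{F}_{alg}(\mc{B})$. Let $Y(b)$ be the operator obtained from $X(b)$ by replacing $\phi$ with $0$. By Proposition~9 there, the free cumulants $R_n(u_1, \ldots, u_n) = R[X(u_1), \ldots, X(u_n)]$ are $R_1 = 0$ and
\begin{equation}
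\label{Eq:Cumulants}
R_n(u_1, \ldots, u_n) = \phi\bigl[u_1 \, \bigl(Y(u_2) \ldots Y(u_{n-1}) u_n\bigr)_1\bigr],
\end{equation}
where $(\ )_1$ is the component of length one. Thus $R_2(a,b) = \phi[ab]$, $R_3(a,b,c) = \phi[a (b \cdot c)]$, and
\[
R_4(a,b,c,d) = \phi[a (b \cdot (c \cdot d))] + \phi[a \gamma[b c] d].
\]

\begin{Remark}
\label{Remark:Scaling}
By \eqref{Eq:Cumulants}, replacing $\phi$ with $t \phi$, $t \geq 1$, multiplies all free cumulants by $t$. The moments are polynomials in $t$. So the same is true for all real $t$, if the vacuum functional is understood as the coefficient of $\Omega$.
\end{Remark}

Denote $H = L^2(\mc{B}, \phi)$. From Section~\ref{Section:gamma} on, we assume:
\begin{itemize}
\item[(B)] For each $u \in \mc{B}$, the maps $v \mapsto uv$ and $v \mapsto u \cdot v$ are bounded on $H$.
\end{itemize}

\begin{Lemma}
Condition \textup{(B)} holds whenever $\mc{B}$ is a $C^\ast$-algebra.
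\end{Lemma}

\begin{proof}
Only the second map needs an argument, and we follow \cite{Lax54}. By \eqref{Eq:Symmetric} and the closed graph theorem, $S : v \mapsto u^\ast \cdot (u \cdot v)$ is bounded in the $C^\ast$-norm. It is symmetric on $H$. So for $v \in \mc{B}$ with $\phi[v^\ast v] = 1$, repeated use of the Cauchy--Schwarz inequality gives
\[
\ip{S v}{v}^{2^k} \leq \langle S^{2^k} v, v\rangle \leq \norm{S}^{2^k} \norm{v}_{\mc{B}}^2 \phi[1].
\]
Letting $k \to \infty$, we get $\ip{u \cdot v}{u \cdot v} = \ip{Sv}{v} \leq \norm{S}$.
\end{proof}

\section{Traciality}
\label{Section:Trace}

\begin{Thm}
\label{Thm:Traciality}
The vacuum state is tracial if and only if $\phi$ is tracial and for all $u, y, v \in \mc{B}$,
\begin{gather}
(u \cdot v)^\ast = v^\ast \cdot u^\ast, \label{Eq:Star} \\
u \cdot (y \cdot v) - (u \cdot y) \cdot v = u \gamma[y v] - \gamma[u y] v. \label{Eq:Associator}
\end{gather}
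In this case, for all $d \in \gamma[\mc{B}]$,
\begin{gather}
\phi[\gamma[u] v] = \phi[u \gamma[v]], \qquad \gamma[d u] = d \gamma[u], \qquad \gamma[u d] = \gamma[u] d, \label{Eq:Averaging} \\
(d u) \cdot v = d (u \cdot v), \qquad (u d) \cdot v = u \cdot (d v), \qquad u \cdot (v d) = (u \cdot v) d. \label{Eq:Bimodule}
\end{gather}
\end{Thm}

\begin{proof}
If the vacuum state is tracial, the free cumulants are cyclically symmetric. Symmetry of $R_2$ says that $\phi$ is a trace. Given this, \eqref{Eq:Symmetric} shows that both \eqref{Eq:Star} and the cyclic symmetry of $R_3$ are equivalent to $\phi[a (b \cdot c)] = \phi[(a \cdot b) c]$. Given that as well,
\[
R_4(a,u,y,v) - R_4(u,y,v,a) = \phi\bigl[a \bigl(u \cdot (y \cdot v) - (u \cdot y) \cdot v - u \gamma[y v] + \gamma[u y] v\bigr)\bigr].
\]
So the three stated conditions together are equivalent to the cyclic symmetry of $R_2, R_3, R_4$. In particular they are necessary. Assume them from now on.

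Since $R_4(a,b,c,d) = \phi[(a \cdot b)(c \cdot d)] + \phi[\gamma[bc] d a]$, rotating the arguments twice gives the first identity in \eqref{Eq:Averaging}. By \eqref{Eq:Symmetric} and \eqref{Eq:Star}, $\gamma[a (b \cdot c)] = \gamma[(a \cdot b) c]$. Multiply this by $x$ and apply $\phi$. For $d = \gamma[x]$ we obtain
\[
R_3(d a, b, c) = R_3(a, b, c d).
\]
By cyclic symmetry, each side can be written with any one of $a, b, c$ as the first argument. As $\phi$ is faithful, the three choices give the three identities in \eqref{Eq:Bimodule}. Now write \eqref{Eq:Associator} for $(d u, 1, 1)$, and subtract $d$ times \eqref{Eq:Associator} for $(u,1,1)$. By \eqref{Eq:Bimodule} the left-hand sides cancel, which leaves $\gamma[d u] = d \gamma[u]$. Taking adjoints completes the proof of \eqref{Eq:Averaging}.

For sufficiency, we use the right field operators as in \cite{AM21}. Let $X_r(v) \Omega = v$, $X_r(v) y = y \otimes v + y \cdot v + \phi[y v] \Omega$, and
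\[
X_r(v)(\ldots \otimes y \otimes z) = \ldots \otimes \bigl(y \otimes z \otimes v + y \otimes (z \cdot v) + y (\gamma + \phi)[z v]\bigr).
\]
The commutator $X(u) X_r(v) - X_r(v) X(u)$ vanishes on $\Omega$ and on tensors of length at least three. It maps $y$ to the difference of the two sides of \eqref{Eq:Associator} plus $(\phi[u (y \cdot v)] - \phi[(u \cdot y) v]) \Omega$, which is zero. It maps $y \otimes z$ to
\begin{multline*}
\gamma[u y] (z \cdot v) - (\gamma[u y] z) \cdot v + u \cdot (y \gamma[z v]) - (u \cdot y) \gamma[z v] \\
+ \bigl(\phi[u y \gamma[z v]] - \phi[\gamma[u y] z v]\bigr) \Omega,
\end{multline*}
which is zero by \eqref{Eq:Averaging} and \eqref{Eq:Bimodule}. Since $\phi$ is a trace, $\langle X_r(v) \vec{\xi}, \Omega\rangle = \langle X(v) \vec{\xi}, \Omega\rangle$ for every $\vec{\xi}$. Hence for any polynomial $T$ in the field operators,
\[
\ip{T X(v) \Omega}{\Omega} = \ip{T X_r(v) \Omega}{\Omega} = \ip{X_r(v) T \Omega}{\Omega} = \ip{X(v) T \Omega}{\Omega}. \qedhere
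\]
\end{proof}

In particular, two of the four identities in Theorem~36 of \cite{AM21} are redundant when $\phi$ is a trace. The main consequence of \eqref{Eq:Averaging} is that $\gamma[\mc{B}]$ is a $\ast$-subalgebra, which we can adjoin to $\mc{B}$.

\begin{Prop}
\label{Prop:Associative}
Let the vacuum state be tracial. On the external direct sum $A = \gamma[\mc{B}] \oplus \mc{B}$, with the componentwise involution, define
\begin{align*}
(d, u) \star (d', v) &= (d d' - \gamma[u v], \ d v + u d' + u \cdot v), \\
[(\gamma[x], u), (d', v)] &= \phi[v^\ast u] - \phi[d'^\ast x].
\end{align*}
Then $A$ is an associative $\ast$-algebra, and $[\ ,\ ]$ is a Hermitian form satisfying
\begin{equation}
\label{Eq:Invariant}
[a \star b, c] = [b, a^\ast \star c] = [a, c \star b^\ast], \qquad [a, b] = [b^\ast, a^\ast].
\end{equation}
\end{Prop}

\begin{proof}
The form is well defined and Hermitian by the first identity in \eqref{Eq:Averaging}. If one of three factors lies in the first summand, associativity follows from \eqref{Eq:Averaging} and \eqref{Eq:Bimodule}. For three factors in the second summand, its two components are $\gamma[u (y \cdot v)] = \gamma[(u \cdot y) v]$ and \eqref{Eq:Associator}. For \eqref{Eq:Invariant}, it suffices to see that $[a \star b, c^\ast]$ is cyclically symmetric. This form equals $R_3$ if all the arguments are in the second summand. It equals $\phi[a b c]$ if exactly two are, and $0$ if exactly one is. It equals $-\phi[x b c]$ if none are and $a = \gamma[x]$, and this is cyclic by \eqref{Eq:Averaging}.
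\end{proof}

\section{The map $\gamma$}
\label{Section:gamma}

\begin{Notation}
\label{Notation:D}
Assume (B), and that $\phi$ is a trace. Let $M$ be the von Neumann algebra generated by $\mc{B}$ acting on $H$. Consider a weakly closed $\ast$-subalgebra $D \subset M$ with unit $s \leq 1$, and a self-adjoint $\eta$ in the center of $D$ with support $s$. Let $E : M \to D$ be the orthogonal projection for the inner product of $H$; it is a completely positive $D$-bimodule map. Write $D = D_+ \oplus D_-$ according to the sign of $\eta$, and let $\omega[d] = \phi[\abs{\eta}^{-1} d]$. This is a faithful normal semifinite trace on $D$.
\end{Notation}

\begin{Thm}
\label{Thm:gamma}
Assume \textup{(B)}, and let the vacuum state be tracial. Let $D$ be the weak closure of $\gamma[\mc{B}]$, and $\eta = \gamma[1]$.
\begin{enumerate}
\item The pair $(D, \eta)$ is as in Notation~\ref{Notation:D}, and $\gamma = \eta E$.
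\item $D_-$ is a direct sum of matrix algebras $M_{n_k}(\mf{C})$. If $z_k$ are their units and $\eta z_k = -\eta_k z_k$, then
\[
t_0 := \sup_k \frac{n_k^2 \eta_k}{\phi[z_k]} \leq 1.
\]
\item For $t > 0$, the $t$'th free convolution power of the joint distribution of the $X(u)$ is positive if and only if $t \geq t_0$, where $t_0 = 0$ if $D_- = 0$. In particular, this distribution is freely infinitely divisible if and only if $\gamma[1] \geq 0$.
\end{enumerate}
\end{Thm}

\begin{proof}
For $d \in \gamma[\mc{B}]$, \eqref{Eq:Averaging} gives $\gamma[d] = \eta d = d \eta$. So $\eta$ is central in $D$, and $\phi[\gamma[x] d] = \phi[x \eta d] = \phi[\eta E[x] d]$. Hence $\gamma = \eta E$, and the support of $\eta$ is $s$.

By Remark~\ref{Remark:Scaling}, the $t$'th power is positive exactly when the form \eqref{Eq:Inner-product} for $(t \phi, \gamma)$ is positive semi-definite. Suppose that it is. By Kaplansky's theorem it remains so on $M \otimes M$. Let $r \in D$ be a non-zero projection on which $\eta \leq -\delta < 0$. The vector $r \otimes r$ gives $\phi[\eta r] + t \phi[r]^2 \geq 0$, so $\phi[r] \geq \delta/t$. Therefore the summand of $D$ on which $\eta \leq -\delta$ is finite-dimensional, and $D_-$ is a sum of matrix algebras. For matrix units $e_{ij}$ in $z_k D$, the vector $\sum_j e_{1j} \otimes e_{j1}$ gives
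\[
- \eta_k n_k^2 \phi[e_{11}] + t n_k \phi[e_{11}]^2 \geq 0.
\]
Since $\phi[z_k] = n_k \phi[e_{11}]$, we get $t \geq t_0$. The case $t=1$ is (b).

Conversely, let $t \geq t_0$, and let $\eta_+$ be the positive part of $\eta$. Then
\begin{multline*}
(\gamma + t \phi)[x] = \eta_+ E[x] + \sum_k \bigl(t \phi[z_k x] z_k - \eta_k z_k E[x]\bigr) \\
+ t \sum_k \phi[(1 - z_k) x] z_k + t \phi[x] \Bigl(1 - \sum_k z_k\Bigr).
\end{multline*}
On $M_n(\mf{C})$, the map $x \mapsto \mathrm{tr}(x) 1$ is the average of the conjugations by the $n^2$ Weyl unitaries, one of which is the identity. So $x \mapsto \mathrm{tr}(x) 1 - n^{-2} x$ is completely positive, and therefore so is every term above. Thus \eqref{Eq:Inner-product} is positive semi-definite.
\end{proof}

\section{Standard algebras}
\label{Section:Standard}

Fix $(D, \eta)$ as in Notation~\ref{Notation:D}. By a \emph{partition} we mean a sequence $p_1, p_2, \ldots$ of orthogonal central projections of $D$, each in $D_+$ or $D_-$, with sum $s$ and with $\omega[p_i] < \infty$. Spectral projections of $\eta$ provide one. Put $p_0 = 1 - s$ and $e_n = p_0 + \ldots + p_n$. For a $D$-bimodule $V$, on which $s$ need not act as the identity, denote $V_f = \bigcup_n e_n V e_n$. If $D$ is finite-dimensional, $V_f = V$.

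\begin{Construction}
\label{Construction:Standard}
Choose a decomposition $D_+ = D_1 \oplus D_2$, a partition subordinate to $D_1 \oplus D_2 \oplus D_-$, and the following objects, any of which may be zero.
\begin{itemize}
\item A von Neumann algebra $N$ with a faithful normal semifinite trace $\tau$, and a normal $\ast$-homomorphism $\pi : D \to N$. We require that $\tau \circ \pi = \omega$ on $D_-$, and that $\tau \circ \pi$ is dominated by a multiple of $\omega$ on each $p_i D_1$. On $D_1$, put $\rho = \omega + \tau \circ \pi$.
\item A normal Hilbert $D$-bimodule $Z$ on which $D_1$ and $D_-$ act as zero, with an anti-unitary involution such that $(d z)^\ast = z^\ast d^\ast$.
\item A $\mf{Z}_2$-graded von Neumann algebra $C = C_0 \oplus C_1$ with $C_0 = D_1$, on which $x \mapsto \rho[x_0]$ is a trace. Also, an odd self-adjoint $\theta$ affiliated with the center of $C$, with each $p_i \theta$ bounded.
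\end{itemize}
Let $\mc{L}$ consist of those $x \in (Z \oplus (N \cap L^2(N, \tau)))_f$ for which $d \mapsto d x$ and $d \mapsto x d$ are bounded on $L^2(D, \omega)$. For $x, y \in \mc{L}$, let $x \circ y$ be the product of their $N$-components, and define $\beta(x,y) \in (D_2)_f$ by
\[
\omega[d \, \beta(x,y)] = \ip{d x}{y^\ast}, \qquad d \in (D_2)_f.
\]
The \emph{standard algebra} is the orthogonal sum of two ideals
\[
\mc{S} = C_f \oplus \bigl( (D_2)_f \oplus \mc{L} \oplus \epsilon (D_2)_f \bigr),
\]
where $\epsilon = \epsilon^\ast$ is a formal symbol. On the first ideal,
\[
x \star y = x y - 2 x_1 y_1, \qquad [x,y] = - \rho\bigl[(y^\ast \star x)_0 + \theta (y^\ast \star x)_1\bigr].
\]
On the second one, for $a = d + x + \epsilon e$ and $a' = d' + x' + \epsilon e'$,
\begin{align*}
a \star a' &= d d' + (d x' + x d' + x \circ x') + \epsilon \bigl(d e' + e d' + \beta(x,x')\bigr), \\
[a, a'] &= \ip{x}{x'} + \omega[d'^\ast e + e'^\ast d - d'^\ast d].
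\end{align*}
Finally, embed $D_f$ in $\mc{S}$ by
\[
\iota(d_1 + d_2 + d_-) = d_1 + d_2 + \pi(d_1 + d_-),
\]
the three terms lying in $C_0$, $D_2$, and $\mc{L}$.
\end{Construction}

The map $\beta$ is $D$-balanced and $D$-bilinear, and $\beta(x \circ y, z) = \beta(x, y \circ z)$. It follows that $\mc{S}$ is an associative $\ast$-algebra satisfying \eqref{Eq:Invariant}. Multiplication by $\iota(d)$ is the module action of $d$, and the conditions on $\tau \circ \pi$ give
\[
[\iota(d), \iota(d')] = - \phi[\eta^{-1} d'^\ast d].
\]
They also show that $\mc{S} = \iota(D_f) \oplus \mc{S}^\circ$, where $\mc{S}^\circ = \iota(D_f)^\perp$. Let $P$ be the projection onto $\mc{S}^\circ$.

The form is positive definite on $\mc{S}^\circ$. Indeed, the orthogonal complement of $(C_0 \oplus D_2)_f$ is spanned by $\mc{L}$, the elements $d + \epsilon d$, and the elements $x - \theta x$ with $x$ odd, and the form is positive definite there. Given $a \in \mc{S}^\circ$, there is $d \in (D_+)_f$ such that $a - \iota(d)$ lies in this complement. Then $[a,a] = [a - \iota(d), a - \iota(d)] + \omega[d^\ast d]$.

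\begin{Defn}
The pair $(\gamma, \Lambda)$ is \emph{standard} if $\gamma = \eta E$ for some $(D, \eta)$, and the following holds for some standard algebra $\mc{S}$ over $(D, \eta)$. The completion of $\mc{S}^\circ$ is identified with $H$, as a Hilbert $D$-bimodule with involution, in such a way that for all $u, v \in \mc{B}$ we have $u_n := e_n u e_n \in \mc{S}^\circ$ and
\begin{equation}
\label{Eq:Standard}
\Lambda(u \otimes v) = \lim_{n \to \infty} P(u_n \star v_n) \quad \text{in } H.
\end{equation}
\end{Defn}

When $D$ is finite-dimensional, \eqref{Eq:Standard} is simply $\Lambda(u \otimes v) = P(u \star v)$.

\begin{Thm}
\label{Thm:Main}
Assume \textup{(B)}. The vacuum state is tracial if and only if $\phi$ is tracial and $(\gamma, \Lambda)$ is standard.
\end{Thm}

\begin{proof}[Proof of sufficiency]
Write $\set{a,b} = [a, b^\ast]$. For $d \in D_f$ we have $\set{u_n \star v_n, \iota(d)} = \phi[u_n v_n d]$, and so
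\[
u_n \star v_n = P(u_n \star v_n) - \iota(\eta E[u_n v_n]).
\]
Therefore for $a, b, c, d \in \mc{B}$,
\begin{align*}
\set{a_n, b_n \star c_n} &\to R_3(a,b,c), \\
\set{a_n \star b_n, c_n \star d_n} &\to \phi[(a \cdot b)(c \cdot d)] - \phi[\gamma[a b] c d].
\end{align*}
By \eqref{Eq:Invariant}, both limits are cyclically symmetric. The second one differs from $R_4$ by $\phi[\gamma[ab] cd] + \phi[\gamma[bc] da]$, which is also cyclically symmetric. By the proof of Theorem~\ref{Thm:Traciality}, the vacuum state is tracial.
\end{proof}

\begin{Remark}
The same limits give \eqref{Eq:Star} and $R_3(d a, b, c) = R_3(a, b, c d)$ for $d \in D_f$. So any map $\mc{B} \otimes \mc{B} \to \mc{B}$ of the form \eqref{Eq:Standard} automatically satisfies \eqref{Eq:Symmetric}.
\end{Remark}

\section{The structure of $\Lambda$}
\label{Section:Proof}

In this section we prove the other half of Theorem~\ref{Thm:Main}. Assume (B), let the vacuum state be tracial, and take $(D, \eta)$ from Theorem~\ref{Thm:gamma}. We will not use the original product of $\mc{B}$ again, so we write $ab$ for $a \star b$.

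\subsection{Bounded vectors}

Let $K = L^2(D, \omega) \oplus H$. It is a normal Hilbert $D$-bimodule with an anti-unitary involution. From now on $D$ is regarded as lying in the first summand. Let $F$ be the orthogonal projection of $K$ onto $L^2(D_+, \omega)$; it commutes with the involution and with both actions of $D$. We have $\norm{\gamma[x]}_\omega \leq \norm{\eta}^{1/2} \norm{x}_\phi$ and $\norm{d}_\phi \leq \norm{\eta}^{1/2} \norm{d}_\omega$. So the algebra $A$ of Proposition~\ref{Prop:Associative} is a dense subspace of $K$, and it acts on $K$ by bounded left and right multiplications. Its form extends to
\[
[x,y] = \ip{(1 - 2F) x}{y}.
\]
In particular, $[x,x] = \norm{x}^2$ if $Fx = 0$. The symbol $\perp$ will always refer to $[\ ,\ ]$.

Let $\mc{A}$ be the set of $x \in K$ for which $a \mapsto x a$, $a \in A$, extends to a bounded operator $L_x$. We argue as for Hilbert algebras \cite{Dix81}. The identity $[L_x a, b] = [a, x^\ast b]$ shows that $x^\ast \in \mc{A}$, so right multiplication by $x$ is also bounded. For $x, y \in \mc{A}$, the identity $[L_x y, a] = [y, x^\ast a] = [x, a y^\ast]$ shows that the two meanings of $xy$ agree, and $L_{xy} = L_x L_y$. So $\mc{A}$ is a $\ast$-algebra, $K$ is an $\mc{A}$-bimodule, and \eqref{Eq:Invariant} extends by continuity. Since $\gamma[\mc{B}]$ is strongly dense in $D$, $\mc{A}$ is a $D$-bimodule whose product is $D$-balanced and $D$-bilinear, and it contains $D \cap L^2(D, \omega)$. If $d$ is the $L^2(D,\omega)$-component of $x \in \mc{A}$, then $\norm{d d'} \leq \norm{L_x} \norm{d'}$ for $d' \in D \cap L^2(D,\omega)$, so $d \in D$.

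Call $x \in K$ \emph{central} if $d x = x d$ for all $d \in D$.

\subsection{Non-positive vectors}

\begin{Defn}
Let $p \in D_+$ be a central projection with $\omega[p] < \infty$. Denote by $\mc{I}_p$ the set of central $\xi = p \xi \in K$ with $F \xi = p$ such that, for some $c = c_\xi$ in the center of $D$ with $0 \leq c \leq p$,
\begin{equation}
\label{Eq:Weak}
[\xi a, \xi b] = [c \xi a, b] \qquad \text{for all } a, b \in \mc{A}.
\end{equation}
Write $\xi' \preceq \xi$ if $\xi^\ast \xi' = c_\xi \xi'$.
\end{Defn}

Note that $p \in \mc{I}_p$. Part (a) of the next lemma shows that the product defining $\preceq$ makes sense.

\begin{Lemma}
\label{Lemma:Minimal}
Let $\xi \in \mc{I}_p$ and $c = c_\xi$.
\begin{enumerate}
\item $\xi \in \mc{A}$, and $\xi^\ast \xi = c \xi$.
\item If $x \in pK$ and $x \perp \xi D$, then $\norm{F x}^2 \leq \norm{p - c} \norm{x - F x}^2$.
\item $\preceq$ is a partial order on $\mc{I}_p$, and it has a minimal element.
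\end{enumerate}
\end{Lemma}

\begin{proof}
For $d \in pD$, \eqref{Eq:Weak} gives $[\xi d, \xi d] = -\omega[c d^\ast d]$, that is,
\begin{equation}
\label{Eq:Contraction}
\norm{(\xi - p) d}^2 = \omega[(p - c) d^\ast d].
\end{equation}
So $\norm{\xi d} \leq \sqrt{2} \norm{d}$. Since $[\xi a, d] = [\xi d^\ast, a^\ast]$, we get $\norm{F(\xi a)} \leq \sqrt{2} \norm{a}$. Hence
\[
\norm{\xi a}^2 = [c \xi a, a] + 2 \norm{F(\xi a)}^2 \leq \norm{\xi a} \norm{a} + 4 \norm{a}^2,
\]
and (a) follows. For (b), put $d = F x$. Then $0 = [x, \xi d] = -\norm{d}^2 + \ip{x - d}{(\xi - p) d}$, and we apply \eqref{Eq:Contraction}.

For (c), let $\xi' \preceq \xi$ and $c' = c_{\xi'}$. Then $F(\xi - \xi') = 0$ and $F((\xi - \xi')^\ast (\xi - \xi')) = c' - c$. So for every central projection $f \in D$,
\begin{equation}
\label{Eq:Cauchy}
\norm{f (\xi - \xi')}^2 = \omega[f (c - c')].
\end{equation}
Thus $c' \leq c$, and $\xi' = \xi$ where $c' = c$. This gives antisymmetry. Suppose also that $\xi'' \preceq \xi'$. Where $c' = 0$, we have $\xi'' = \xi'$. On the support of $c'$, the vector $\xi'$ is self-adjoint by (a), and
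\[
c' \xi^\ast \xi'' = \xi^\ast \xi' \xi'' = c \xi' \xi'' = c c' \xi''.
\]
So $\xi'' \preceq \xi$. Finally, by \eqref{Eq:Cauchy} a chain, directed downward, is a Cauchy net in $K$, along which $c_\xi$ decreases. Both \eqref{Eq:Weak} and the relation $\preceq$ pass to the limit, which is therefore a lower bound. Apply Zorn's lemma.
\end{proof}

Since $\mc{I}_{p + p'} = \mc{I}_p \times \mc{I}_{p'}$ as ordered sets, minimality is preserved under cutting by central projections of $D$ and under finite orthogonal sums. We treat separately the part where $c$ vanishes and the part where it is bounded below.

\begin{Lemma}
\label{Lemma:Neutral}
Let $\xi \in \mc{I}_p$ with $c_\xi = 0$. Then $\xi a = a \xi = \xi F(\xi a)$ for all $a \in \mc{A}$. In particular $\xi^2 = \kappa \xi$, with $\kappa$ in the center of $pD$.
\begin{enumerate}
\item If $\kappa = 0$, then $\xi = \xi^\ast$.
\item If $\kappa$ is invertible in $pD$, there are self-adjoint $q, j \in \mc{A}$, commuting with $\mc{A}$, such that $q^2 = q$, $j^2 = -q$, $q \mc{A} = q D \oplus j D$, and $F q \geq p$.
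\end{enumerate}
\end{Lemma}

\begin{proof}
The form vanishes on $\xi \mc{A}$. The vector $\xi a - \xi F(\xi a)$ lies in this space and in $\ker F$, so it is zero. As $\xi$ is central, $[\xi a, d] = [\xi d^\ast, a^\ast] = [a \xi, d]$, so $F(\xi a) = F(a \xi)$. Hence $\xi \xi^\ast = \xi F(\xi^\ast \xi) = 0$, and the form vanishes on $\mc{A} \xi$ as well. The same argument then gives $a \xi = F(a \xi) \xi$.

If $\kappa = 0$, then $y = \xi - \xi^\ast$ satisfies $F y = 0$ and $y^\ast y = 0$, so $y = 0$. If $\kappa$ is invertible, $r = \kappa^{-1} \xi$ is an idempotent commuting with $\mc{A}$, with $r r^\ast = 0$ and $r \mc{A} = r D$. Take $q = r + r^\ast$ and $j = i (r - r^\ast)$. Since $\kappa - p = F((\xi - p)^2)$, \eqref{Eq:Contraction} and the Cauchy--Schwarz inequality give $\abs{\kappa - p} \leq p$. This is equivalent to $F q = \kappa^{-1} + (\kappa^\ast)^{-1} \geq p$.
\end{proof}

\subsection{Minimal projections}

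In this subsection, $\xi \in \mc{I}_p$ is minimal and $c = c_\xi$ is invertible in $pD$. Then $q = c^{-1} \xi$ is a self-adjoint idempotent. Denote
\[
G = q K q \cap \ker F, \qquad G_b = G \cap \mc{A}, \qquad \rho = \omega[c^{-1} \, \cdot \,] \text{ on } pD.
\]
The map $x \mapsto x - q c F x$ projects $qKq$ onto $G$, so $G_b$ is dense in $G$. Also $G \perp qD$, and the two forms agree on $G$. For $x \in G_b$ and $y \in G$, write
\[
x y = T_x y - q \, (x^\ast | y), \qquad T_x y \in G, \qquad (x | y) = - c F(x^\ast y).
\]
Then $T_x$ is a bounded operator on $G$ with $T_x^\ast = T_{x^\ast}$, and
\[
\rho[d^\ast (x | y)] = \ip{y}{x d}, \qquad d \in pD.
\]
By an \emph{average} we mean a convex combination of conjugations by unitaries of $pD$. In any Hilbert $pD$-bimodule, the projection of a vector onto the central vectors is a limit of its averages, since it is the point of least norm in their closure.

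\begin{Lemma}
\label{Lemma:No-central}
$G$ contains no non-zero central vector.
\end{Lemma}

\begin{proof}
Averaging does not increase $\norm{L_x}$. So if the claim fails, there is a non-zero central $z \in G_b$, which we may take self-adjoint. Write the center of $pD$ as $L^\infty(\Sigma, \rho)$. It commutes with $T = T_z$. By the spectral theorem and disintegration, the cyclic subspace of $z$ for these operators is
\[
L^2\bigl(\Sigma \times \mf{R}, \ \rho(d\alpha) \mu_\alpha(dt)\bigr).
\]
Here $z$ is the function $1$, $T$ is multiplication by $t$, and $(g | g') = \int \bar{g} g' \, d\mu_\alpha$. The masses and supports of the $\mu_\alpha$ are uniformly bounded, and all the vectors in this subspace are central.

We claim that for each $\mu = \mu_\alpha$ there is a unique $w$ with $\operatorname{Im} w \geq 0$ such that
\begin{equation}
\label{Eq:Fixed}
\int \frac{d\mu(t)}{\abs{t - w}^2} \leq 1, \qquad w = \int \frac{d\mu(t)}{t - w}.
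\end{equation}
For $\delta > 0$, the map $w \mapsto i \delta + \int (t - w)^{-1} d\mu$ sends $\set{\operatorname{Im} w > \delta/2}$ into a compact subset of itself. So its iterates converge to a fixed point $w_\delta$. Taking imaginary parts gives $\int \abs{t - w_\delta}^{-2} d\mu < 1$, and hence $\abs{w_\delta} \leq \delta + \mu(\mf{R})^{1/2}$. By Fatou's lemma and uniform integrability, every limit point of $w_\delta$ as $\delta \to 0$ satisfies \eqref{Eq:Fixed}. Two distinct solutions $w, w'$ would give $\int (t - w)^{-1} (t - w')^{-1} d\mu = 1$. Equality in the Cauchy--Schwarz inequality then forces $w' = \bar{w}$, which is impossible. This proves the claim, and shows that $w = \lim w_\delta$ is a bounded measurable function of $\alpha$.

Let $\zeta = (w - t)^{-1}$, a non-zero vector in the cyclic subspace, and let $\xi' = q + \zeta$. By \eqref{Eq:Fixed},
\[
z \xi' = z + T \zeta - q (z | \zeta) = w \xi'.
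\]
So each $a$ in the $\ast$-algebra generated by $z$ and $q L^\infty(\Sigma)$ satisfies $a \xi' = \chi(a) \xi'$ for some $\chi(a) \in L^\infty(\Sigma)$. Applying $cF$ shows that $\chi(a) = c F(a \xi')$. Choose $a_n = q + g_n$ in this algebra with $g_n \to \zeta$. Then in $L^2(\Sigma, \rho)$,
\[
\chi(a_n^\ast) = p - (g_n | \zeta) \to k := p - \int \abs{\zeta}^2 d\mu_\alpha, \qquad 0 \leq k \leq p.
\]
Since $\int \abs{\zeta}^2 d\mu_\alpha \leq 1$, it follows that $a_n^\ast \xi' \to k \xi'$ in $K$. Hence for $a, b \in \mc{A}$,
\[
[\xi' a, \xi' b] = \lim_n \, [a_n^\ast \xi' a, b] = [k \xi' a, b].
\]
So $c \xi' \in \mc{I}_p$. Since $q \xi' = \xi'$ and $\zeta \neq 0$, we have $c \xi' \preceq \xi$ and $c \xi' \neq \xi$. This contradicts minimality.
\end{proof}

\begin{Lemma}
\label{Lemma:Graded}
$T_v = 0$ for all $v \in G_b$. That is, $G_b G_b \subset q D$.
\end{Lemma}

\begin{proof}
For $v, v' \in G_b$, let $\Theta_{v,v'} y = v (v' | y)$. The commutant of the right action of $pD$ on $G$ contains these operators, the $T_v$, and the left action of $pD$. It carries a faithful normal semifinite trace with $\Tr \Theta_{v,v'} = \ip{v}{v'}$.

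Fix $v \in G_b$, and write $v v^\ast = g - q \ell$, where $g = T_v v^\ast$ and $\ell = (v^\ast | v^\ast) \geq 0$. Comparing the $G$-components in $v (v^\ast y) = (v v^\ast) y$, we get
\begin{equation}
\label{Eq:Key}
T_v T_v^\ast + \ell = T_g + \Theta_{v,v}.
\end{equation}
By Lemma~\ref{Lemma:No-central}, there are averages $\Phi_n$ with $\Phi_n(g) \to 0$ and $\Phi_n(\ell) \to \ell^\natural$ in $L^2$, where $\ell^\natural$ is the center-valued trace of $\ell$. The operators $\Phi_n(T_g) = T_{\Phi_n(g)}$ are uniformly bounded and tend to zero on $G_b$, hence strongly. Similarly $\Phi_n(\ell) \to \ell^\natural$ strongly.

\emph{Step 1: $\Tr \leq \rho$ on $pD$.} By \eqref{Eq:Key}, any weak cluster point of $\Phi_n(\Theta_{v,v})$ dominates $\ell^\natural$. Lower semicontinuity of the trace gives
\[
\Tr \ell^\natural \leq \Tr \Theta_{v,v} = \norm{v}^2 = \rho[\ell^\natural].
\]
Replacing $v$ with $f v$, for $f$ in the center of $pD$, replaces $\ell^\natural$ with $\abs{f}^2 \ell^\natural$. So $\Tr e \leq \rho[e]$ for each central projection $e$ on which $\ell^\natural$ is bounded below. As $v$ varies, every central projection acting non-trivially on $G$ majorizes such a non-zero $e$. By exhaustion, $\Tr e \leq \rho[e]$ for all central projections $e \in pD$. In particular, $\Tr$ is finite. Finite normal traces on $pD$ factor through the center-valued trace, and the claim follows.

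\emph{Step 2: $\Theta_{v,v} \leq \ell$.} Let $y \in G_b$, $d = (v | y)$, and $\Theta = \Theta_{v^\ast, y^\ast}$. Then
\begin{gather*}
\ip{\Theta_{v,v} y}{y} = \rho[d^\ast d] = \ip{y}{v d} = \ip{d^\ast v^\ast}{y^\ast} = \Tr(d^\ast \Theta), \\
\Tr(\Theta^\ast \Theta) = \ip{y^\ast \ell}{y^\ast} = \ip{\ell y}{y}.
\end{gather*}
By the Cauchy--Schwarz inequality and Step 1, $\rho[d^\ast d]^2 \leq \rho[d^\ast d] \ip{\ell y}{y}$, as claimed.

Now \eqref{Eq:Key} gives $T_v T_v^\ast \leq T_g$. Since $\Tr$ is finite and normal, $\Tr T_g = \lim_n \Tr \Phi_n(T_g) = 0$. So $T_v = 0$.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of necessity in Theorem~\ref{Thm:Main}]
Take a partition, and choose a minimal $\xi_i \in \mc{I}_{p_i}$ for each $p_i \in D_+$. After refining the partition, each such index $i$ is of one of three types:
\begin{itemize}
\item[(I)] $c_{\xi_i}$ is invertible in $p_i D$; we put $q_i = c_{\xi_i}^{-1} \xi_i$.
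\item[(II)] $\xi_i$ is as in Lemma~\ref{Lemma:Neutral}(b), which provides $q_i$ and $j_i$.
\item[(III)] $\xi_i$ is as in Lemma~\ref{Lemma:Neutral}(a).
\end{itemize}
Let $D_1$ be the summand of $D_+$ given by types I and II, and $D_2$ the one given by type III. For types I and II, $h_i = F q_i$ is bounded, $h_i \geq p_i$, and $h_i^{-1} q_i \in \mc{I}_{p_i}$ with constant $h_i^{-1}$. Define $\rho = \omega[h_i \, \cdot \,]$ on $p_i D_1$. We will embed $\mc{A}_f$ in a standard algebra. Sums such as $\sum q_i$ act on $\mc{A}_f$, since only finitely many terms act non-trivially on any one element.

\emph{Step 1: type I splits off.} Let $Q$ be the sum of the $q_i$ of type I. By Lemma~\ref{Lemma:Graded}, applied to finite sums of the $\xi_i$,
\[
Q \mc{A}_f Q = Q D_f \oplus G_f, \qquad G_f G_f \subset Q D_f,
\]
where $G_f = Q \mc{A}_f Q \cap \ker F$. The form is negative definite on the first summand and positive definite on the second.

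Let $x \in Q \mc{A}_f (1 - Q)$. This space lies in $\ker F$, because $Q$ commutes with $D$. For $y \in G_f$, the vector $y x$ is in the same space, and
\[
\norm{y x}^2 = [y^\ast y x, x] = - \ip{(y | y) x}{x} \leq 0.
\]
So $G_f x = 0$. Hence $x x^\ast \perp G_f$, that is, $x x^\ast \in Q D_f$.

Next, $x \xi_i = 0$ for every $i$. For type I this holds since $x Q = 0$. For the other types, $x \xi_i = \xi_i x = \xi_i Q x = 0$. Thus $x^\ast x \perp \xi_i D$ for all $i$. Applying Lemma~\ref{Lemma:Minimal}(b) to each $p_i x^\ast x$, we get
\[
0 \leq [x^\ast x, x^\ast x] = [x x^\ast, x x^\ast].
\]
Therefore $x x^\ast = 0$, and $\norm{x}^2 = \sum_i [x x^\ast, p_i] = 0$. So $Q$ commutes with $\mc{A}_f$.

\emph{Step 2: the graded ideal.} In $Q \mc{A}_f$, declare $Q D_f$ even and $G_f$ odd, and reverse the sign of the product of two odd elements. The new product is associative, and in it $y^\ast y' = q (y | y')$. With the inner product $\rho[d'^\ast d] + \ip{y}{y'}$, the result is a Hilbert algebra. Its von Neumann algebra is graded, has the type I part of $D$ as its even part, and has the trace $x \mapsto \rho[x_0]$. On it we take $\theta = 0$.

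For $i$ of type II, declare $j_i$ odd. Reversing the sign turns $q_i \mc{A}$ into $p_i D \otimes \mf{C}[\mf{Z}_2]$. Since $[x,y] = -\omega[F(y^\ast x)]$ on $q_i \mc{A}$, the form is as in Construction~\ref{Construction:Standard}, with $\theta = h_i^{-1} F(j_i) j_i$.

Let $C$ be the direct sum of all these von Neumann algebras, and let $Q'$ be the sum of the $q_i$ of types I and II. Then $\mc{A}_f$ is the orthogonal sum of the ideals $Q' \mc{A}_f \subset C_f$ and $\mc{A}' = (1 - Q') \mc{A}_f$.

\emph{Step 3: the other ideal.} Put $\epsilon = -\sum \xi_i$, summing over type III. By Lemma~\ref{Lemma:Neutral}, $\epsilon$ is self-adjoint and commutes with $\mc{A}'$, and $\epsilon^2 = 0$. Moreover, $\epsilon a = \epsilon \chi(a)$ with $\chi(a) = -F(\epsilon a) \in (D_2)_f$. Let $F_2$ be the $D_2$-component of $F$, and let
\[
\mc{L}_0 = \set{x \in \mc{A}' : \epsilon x = 0, \ F_2 x = 0}.
\]
For $a \in \mc{A}'$ and $e = \chi(a) - F_2 a$, we have $a - \chi(a) - \epsilon e \in \mc{L}_0$. So
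\[
\mc{A}' = (D_2)_f \oplus \mc{L}_0 \oplus \epsilon (D_2)_f.
\]
The middle term is orthogonal to the other two, and on those the form is as in Construction~\ref{Construction:Standard}, since $F(\epsilon e) = -e$. For $x, y \in \mc{L}_0$ we have $\epsilon x y = 0$, and hence
\[
x y = x \circ y + \epsilon \beta(x,y), \qquad x \circ y \in \mc{L}_0, \qquad \beta(x,y) = - F_2(x y).
\]
Thus $\omega[d \beta(x,y)] = [d x, y^\ast]$ for $d \in (D_2)_f$.

On each $p_i \mc{L}_0$, the form $[x,x]$ is equivalent to $\norm{x}^2$. For types I and II this follows from Lemma~\ref{Lemma:Minimal}(b) applied to $h_i^{-1} q_i$, and for all other indices $F$ vanishes on $p_i \mc{L}_0$. So $[\ ,\ ]$ is an inner product on $\mc{L}_0$, and $D$ acts normally on the completion. The algebra $(\mc{L}_0, \circ)$ is the quotient of $\mc{L}_0 \oplus \epsilon (D_2)_f$ by its null ideal $\epsilon (D_2)_f$. It therefore satisfies all the axioms of a Hilbert algebra, except possibly the density of products.

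We now proceed as in \cite{AM21,Yan25}. Let $Z$ be the orthogonal complement of $\mc{L}_0 \circ \mc{L}_0$ in the completion. By \eqref{Eq:Invariant}, $Z$ is annihilated by all left and right multiplications. So the projection of $\mc{L}_0$ along $Z$ is a Hilbert algebra, and the completion of $\mc{L}_0$ is $Z \oplus L^2(N, \tau)$. The left action of $D$ commutes with right multiplications, and so gives a normal homomorphism $\pi : D \to N$. Elements of $\mc{L}_0$ are bounded vectors for $(D, \omega)$ because they lie in $\mc{A}$. Thus $\mc{L}_0 \subset \mc{L}$.

\emph{Step 4: the position of $D$.} For $d \in (D_1 \oplus D_-)_f$, the element $(1 - Q') d$ lies in $\mc{L}_0 \circ \mc{L}_0$, and multiplication by it is the action of $d$. So it equals $\pi(d)$, and $d$ acts as zero on $Z$. Hence the inclusion $D_f \subset \mc{A}_f$ is the map $\iota$. Computing $[d,d]$ in the two ideals gives $\tau \circ \pi = \omega$ on $D_-$, and $\tau \circ \pi = \rho - \omega$ on $D_1$.

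We have embedded $\mc{A}_f$ in a standard algebra $\mc{S}$, preserving the product, the involution, and the form. Each $e_n \mc{A} e_n$ is dense in $e_n \mc{S} e_n$ for the $L^2$-norms of the summands. So the completion of $\mc{S}^\circ$ is $H$, and $P$ agrees on $\mc{A}_f$ with the projection of $K$ onto $H$. Finally, for $u, v \in \mc{B}$ we have $u_n \star v_n \to u \star v$ in $K$, and the $H$-component of $u \star v$ is $\Lambda(u \otimes v)$. This is \eqref{Eq:Standard}.
\end{proof}

\section{Examples}
\label{Section:Examples}

\begin{Example}
Suppose that $\gamma[u] = \eta u$ with $\eta$ central in $\mc{B}$. Then $s$ is central in $M$ and $D = s M$, so that
\[
H = L^2(D, \phi) \oplus p_0 Z \oplus L^2(p_0 N, \tau).
\]
By \eqref{Eq:Bimodule}, on the first summand $\Lambda(u \otimes v) = \lambda u v$, with $\lambda = s \Lambda(1 \otimes 1)$ central. By \eqref{Eq:Cumulants}, the three summands contribute free families, of which the second is semicircular and the third is centered free compound Poisson. This recovers Theorem~43 of \cite{AM21}.
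\end{Example}

\begin{Example}
\label{Example:All-gamma}
Let $\mc{B} = M$. Then every pair $(D, \eta)$ satisfying part (b) of Theorem~\ref{Thm:gamma} occurs. In particular, $\gamma[1]$ need not be central in $\mc{B}$, and it may take both signs. Indeed, $\eta E + \phi$ is completely positive by the proof of that theorem. Choose a number $k > \norm{\eta}^{1/2}$, put $a = (\eta + k^2 s)^{1/2}$ and $u^\circ = u - E[u]$, and define
\[
u \cdot v = k (u^\circ v^\circ)^\circ + a E[u] v^\circ + u^\circ a E[v] + a E[u^\circ v^\circ] + (a + \eta a^{-1}) E[u] E[v].
\]
The corresponding $R_3$ is cyclically symmetric and satisfies $R_3(d u, y, v) = R_3(u, y, v d)$ for $d \in D$. Together with \eqref{Eq:Star}, which is clear, this gives \eqref{Eq:Symmetric}. The injective map
\[
(d, u) \mapsto \bigl(d + k u^\circ + a E[u], \ d + \eta a^{-1} E[u]\bigr)
\]
carries $\star$ to the usual product of $M \oplus D$. So $\star$ is associative, \eqref{Eq:Associator} holds, and the vacuum state is tracial.
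\end{Example}

We now assume (B), and let the vacuum state be tracial and $\gamma$ scalar-valued. By Theorem~\ref{Thm:gamma}, $\gamma = c \phi$ with $c \geq -1$. If $c = 0$, then $D = 0$ and $\mc{S} = \mc{L}$, and $X$ is the sum of a semicircular family indexed by $Z$ and a centered free compound Poisson family indexed by $N$, free from each other.

Let $c \neq 0$. Then $D = \mf{C}$, $\mc{S}$ is unital, and $\psi[a] = [a, 1]$ is a trace on it with $\psi[1] = -1/c$. Take $t = -c$ in Remark~\ref{Remark:Scaling}. Tensors of length at least two then form an invariant subspace, and on the quotient $\mf{C} \Omega \oplus \mc{B} = A$ the field operators act by left multiplication. Hence
\begin{equation}
\label{Eq:Scalar}
R_n = \psi[1] \, R_n^{\psi/\psi[1]},
\end{equation}
where the right-hand side involves the free cumulants of the functional $\psi/\psi[1]$ on $\mc{S}$. We use \eqref{Eq:Scalar} to define the distribution of $X(a)$ for all $a \in \mc{S}$; thus $X(1) = -1/c$.

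Write $\sim$ for equality of joint distributions. For $c > 0$, let $w = (c W)^{-1}$, where $W$ is free Poisson with rate $1 + 1/c$. The free cumulants of $w$ are $c^{n-1} \mathrm{Cat}_{n-1}$, with $\mathrm{Cat}_n$ the Catalan numbers; see \cite{Szp15}.

\begin{Prop}
\label{Prop:Scalar}
For $c \neq 0$, one of the following holds.
\begin{enumerate}
\item \textup{(Multinomial.)} $c < 0$ and $\mc{S} = N$, with $\tau[1] = -1/c$. Then $X(x) \sim \tau[1] \, p x p$ in the compression by a projection $p$ of trace $-c$ which is free from $N$.
\item \textup{(Negative multinomial.)} $c > 0$ and $\mc{S} = \mf{C} \oplus N$, with $\tau[1] < \infty$. For $x \in N$, $X(x) \sim w^{1/2} L(x) w^{1/2}$, where $L$ is free from $w$ and has free cumulants $\tau[x_1 \ldots x_n]$.
\item \textup{(Hyperbolic.)} $c > 0$ and $\mc{S} = \Span(q, j) \oplus N$, with $j \star j = -q$. The family $X(N)$ is as in \textup{(b)}, and jointly with it $X(j) \sim T^{1/2} Y T^{1/2}$. Here $T = 1/c + X(1_N)$, and $Y$ is a free Meixner variable free from $X(N)$.
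\item \textup{(Gamma.)} $c > 0$ and $\mc{S} = \mf{C} \oplus \mc{L} \oplus \mf{C} \epsilon$. Jointly, $X(\epsilon) \sim w/c$ and $X(x) \sim w^{1/2} L(x) w^{1/2}$ for $x \in \mc{L}$, where $L$ is free from $w$ and is the family which $\mc{L}$ defines when $c = 0$.
\end{enumerate}
\end{Prop}

Case (a) is the situation of \cite{AM22}. In one variable, (b) gives the free beta prime law, whose product form appears in \cite{Yos19}.

\begin{proof}
The four cases are $D = D_-$; $D = D_1$ with $C_1 = 0$; $D = D_1$ with $C_1 \neq 0$, which forces $\dim C_1 = 1$; and $D = D_2$. Part (a) is \eqref{Eq:Scalar} combined with the formula for the cumulants of a free compression \cite[Theorem~14.10]{NS06}.

For the other parts we work with distributions which need not be positive. If two families are free, then
\[
R[x_1 y_1, \ldots, x_n y_n] = \sum_{\sigma \in \mathrm{NC}(n)} R_\sigma[x_1, \ldots, x_n] R_{K(\sigma)}[y_1, \ldots, y_n],
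\]
where $K(\sigma)$ is the Kreweras complement \cite[Theorem~14.4]{NS06}. Let $L(a)$, $a \in \mc{S}$, be free from $w$, with free cumulants $\psi[a_1 \star \ldots \star a_n]$. In terms of the M\"obius function, $R_{K^{-1}(\sigma)}[w] = (-c)^{\abs{\sigma} - 1} \mu(\sigma, 1_n)$. So the cumulants of the family $w L(a)$ are
\[
-\frac{1}{c} \sum_{\sigma \in \mathrm{NC}(n)} \mu(\sigma, 1_n) \, (-c \psi)_\sigma[a_1, \ldots, a_n],
\]
which is \eqref{Eq:Scalar}. Thus $X(a) \sim w L(a)$. Restricting this to $N$, or to $\mc{L} \oplus \mf{C} \epsilon$, and using traciality gives (b) and (d). In the latter case $L(\epsilon)$ is the scalar $1/c$.

In case (c), let $X'$ be the family which \eqref{Eq:Scalar} attaches to the standard algebra $\Span(q,j)$ alone. Put $Y = -X'(j)/\psi[q]$. This is an affine image of a single field operator, so it is a free Meixner variable. Take $w$, $Y$, $L(q)$, and $L(N)$ to be free. All the cumulants of $L(q)$ equal $\psi[q]$, so the product formula shows that $L(q) X'(a) / \psi[q] \sim L(a)$ for $a \in \Span(q,j)$. As this family is free from $L(N)$, we may take $L(j) = -L(q) Y$. Since $X(q) = -T$, it follows that
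\[
(X(j), X(x)) \sim (T Y, X(x)), \qquad x \in N,
\]
with $Y$ free from $X(N)$. Conjugate this by the invertible positive operator $T^{1/2}$. The family $(T^{1/2}, T^{-1/2} X(x) T^{1/2})$ is free from $Y$, and by traciality it has the same distribution as $(T^{1/2}, X(x))$. This gives (c).
\end{proof}

By \cite{Ans07}, the free Meixner states on $\mf{R}\langle x_1, \ldots, x_d \rangle$ are exactly the joint distributions of $X(f_1), \ldots, X(f_d)$, where $f_i$ are the minimal projections of $\mc{B} = \mf{C}^d$, $\phi[f_i] = 1$, and $\Lambda$ has real structure constants. Write $\gamma[f_i] = \sum_j C_{ij} f_j$.

\begin{Cor}
\label{Cor:Meixner}
A free Meixner state is tracial if and only if its variables split into free groups with the following properties. We have $C_{ij} = 0$ between different groups, and $C_{ij} = c$ is constant within each group. Up to an orthogonal change of variables, a group of $m$ variables belongs to one of these $2m + 4$ families:
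\begin{itemize}
\item $c = 0$, with $k$ semicircular and $m - k$ free Poisson variables, all free, where $0 \leq k \leq m$;
\item case \textup{(a)}, \textup{(b)}, or \textup{(c)} of Proposition~\ref{Prop:Scalar}, with $N = \mf{C}^{m+1}$, $\mf{C}^m$, or $\mf{C}^{m-1}$, respectively;
\item case \textup{(d)}, with $\dim Z = k$ and $N = \mf{C}^{m-1-k}$, where $0 \leq k \leq m-1$.
\end{itemize}
All of these families occur.
\end{Cor}

\begin{proof}
Suppose the state is tracial. The algebra $D \subset \mf{C}^d$ is spanned by the indicator functions of disjoint sets of indices. These sets and the complement of their union are the groups, and $\gamma = \eta E$ gives the statement about $C_{ij}$. By \eqref{Eq:Bimodule}, $\Lambda$ is a direct sum over the groups. So mixed cumulants vanish by \eqref{Eq:Cumulants}, and the groups are free. Since the structure constants are real, \eqref{Eq:Star} says that $\Lambda$ is commutative. Hence so is the standard algebra of each group. Counting dimensions in Proposition~\ref{Prop:Scalar} and in the case $c=0$ gives the list.

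Conversely, for each listed algebra choose a self-adjoint orthonormal basis of $\mc{S}^\circ$ and identify it with $f_1, \ldots, f_m$. Then \eqref{Eq:Standard} defines a $\Lambda$ with real structure constants, and by Theorem~\ref{Thm:Main} the resulting free Meixner state is tracial. Direct sums of such data give the free products, which are tracial.
\end{proof}

\begin{thebibliography}{Ans08}

\bibitem[AM21]{AM21}
Michael Anshelevich and Jacob Mashburn, \emph{Some {F}ock spaces with depth two action}, arXiv:2103.13936.

\bibitem[AM22]{AM22}
Michael Anshelevich and Jacob Mashburn, \emph{Fock representation of free convolution powers}, arXiv:2207.12481.

\bibitem[Ans07]{Ans07}
Michael Anshelevich, \emph{Free {M}eixner states}, Comm. Math. Phys. \textbf{276} (2007), 863--899.

\bibitem[Ans08]{Ans08}
Michael Anshelevich, \emph{Orthogonal polynomials with a resolvent-type generating function}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4125--4143.

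\bibitem[BB06]{BB06}
Marek Bo\.zejko and W{\l}odzimierz Bryc, \emph{On a class of free {L}\'evy laws related to a regression problem}, J. Funct. Anal. \textbf{236} (2006), 59--77.

\bibitem[BL09]{BL09}
Marek Bo\.zejko and Eugene Lytvynov, \emph{Meixner class of non-commutative generalized stochastic processes with freely independent values. {I}}, Comm. Math. Phys. \textbf{292} (2009), 99--129.

\bibitem[Cas96]{Cas96}
Muriel Casalis, \emph{The $2d+4$ simple quadratic natural exponential families on $\mathbb{R}^d$}, Ann. Statist. \textbf{24} (1996), 1828--1854.

\bibitem[Dix81]{Dix81}
Jacques Dixmier, \emph{von {N}eumann algebras}, North-Holland, Amsterdam, 1981.

\bibitem[Fox20]{Fox20}
Daniel J.~F. Fox, \emph{Commutative algebras with nondegenerate invariant trace form and trace-free multiplication endomorphisms}, arXiv:2004.12343.

\bibitem[Lax54]{Lax54}
Peter~D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

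\bibitem[LS08]{LS08}
Romuald Lenczewski and Rafa{\l} Sa{\l}apata, \emph{Noncommutative {B}rownian motions associated with {K}esten distributions and related {P}oisson processes}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{11} (2008), 351--375.

\bibitem[Moy54]{Moy54}
Shu-Teh~Chen Moy, \emph{Characterizations of conditional expectation as a transformation on function spaces}, Pacific J. Math. \textbf{4} (1954), 47--63.

\bibitem[MR85]{MR85}
Alberto Medina and Philippe Revoy, \emph{Alg\`ebres de {L}ie et produit scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 553--561.

\bibitem[NS06]{NS06}
Alexandru Nica and Roland Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem[Pon44]{Pon44}
L.~S. Pontryagin, \emph{Hermitian operators in spaces with indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8} (1944), 243--280.

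\bibitem[Szp15]{Szp15}
Kamil Szpojankowski, \emph{On the {L}ukacs property for free random variables}, Studia Math. \textbf{228} (2015), 55--72.

\bibitem[Yan25]{Yan25}
Zhiyuan Yang, \emph{On von {N}eumann algebras generated by free {P}oisson random weights}, arXiv:2504.03087.

\bibitem[Yos19]{Yos19}
Hiroaki Yoshida, \emph{Remarks on a free analogue of the beta prime distribution}, arXiv:1906.00661.

\end{thebibliography}

\end{document}
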